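\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\newcommand{\tV}{\widetilde V}
\newcommand{\tM}{\widetilde M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Hypergeometry of confining dualities]{Hypergeometry of confining dualities for exceptional and spin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate a class of basic and elliptic hypergeometric sums of integrals attached to simple Lie groups. The $q$-beta sum/integral of Gahramanov and Rosengren is the case $SU(2)$. The new cases are the three-dimensional and lens space indices of the s-confining $G_2$ theory and of sixteen s-confining $Spin(n)$ theories with spinors. We also prove the Askey--Wilson integrals of types $E_6$ and $E_7$ conjectured by Okazaki and Smith.
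\end{abstract}

\maketitle

\section{Introduction}

Supersymmetric gauge theories have become a steady source of hypergeometric identities. When a theory confines, its superconformal index is expected to collapse from a sum of integrals to a product. Here we prove such product formulas by a method that treats the different root systems together.

Gahramanov and Rosengren \cite{GR} evaluated the three-dimensional indices of the $SU(2)$ theories with six and with four doublets, and asked about other gauge groups. The six-doublet formula, which is their top level identity, is a limit of Kels' elliptic sum/integral \cite{K} for the index on a lens space. The latter has been extended to $Sp(n)$ and $SU(n)$ \cite{Sp,KY1} and recently to $SO(n)$ with vector matter \cite{KY2}. For $G_2$, Ito and Noumi \cite{IN} proved the elliptic integral, in which there is no sum. For spinor matter even the elliptic integrals, conjectured in \cite{SV} from the dualities of \cite{CSS}, have to our knowledge remained unproved.

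The four-doublet formula rests on the Askey--Wilson integral. Analogues of this integral are known for the classical groups and $G_2$ \cite{Gu} and for $F_4$ \cite{I}; see \cite{DG} for recent work. For $E_6$ and $E_7$ they were conjectured by Okazaki and Smith \cite{OS}.

Our main result, Theorem \ref{main}, extends the top level identity to $G_2$ and to sixteen theories with spinors, from $Spin(7)$ to $Spin(12)$. It holds in three dimensions and for the lens index of every order, with arbitrary flavor fluxes. On the way we prove a general Askey--Wilson integral, Theorem \ref{aw}, which contains the four conjectured $E_6$ and $E_7$ integrals.

To give an example, write $(x;q)_\infty=\prod_{j\ge0}(1-xq^j)$ and $[x]=(q/x;q)_\infty/(x;q)_\infty$. If $|a_j|<1$ and $a_1\dotsm a_5=q^{1/2}$, the $G_2$ identity without flavor flux reads
\begin{multline*}
\sum_{m_1+m_2+m_3=0}\oint\prod_{\alpha>0}\frac{(1-q^{m_\alpha/2}z^\alpha)(1-q^{m_\alpha/2}z^{-\alpha})}{q^{m_\alpha/2}}\\
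\times\prod_{i=1}^3\frac1{z_i^{5m_i}}\prod_{j=1}^5
\frac{(q^{1+m_i/2}/a_jz_i,\,q^{1-m_i/2}z_i/a_j;q)_\infty}{(q^{m_i/2}a_jz_i,\,q^{-m_i/2}a_j/z_i;q)_\infty}\,dz\\
=12\prod_j\frac{[a_j^2][q^{1/2}/a_j]}{[a_j]}\prod_{j<k}[a_ja_k][q^{1/2}/a_ja_k].
\end{multline*}
Here $dz$ is the Haar measure on the torus $|z_i|=1$, $z_1z_2z_3=1$, and $(z^\alpha,m_\alpha)$ runs over $(z_i,m_i)$ and $(z_i/z_j,m_i-m_j)$ with $i<j$.

The paper has the following parts.
\begin{itemize}
\item Section \ref{ind} fixes notation and defines the indices.
\item Section \ref{ids} states the identities and relates them to dualities in four examples.
\item Section \ref{prf} contains the proofs, which use no physical input.
\item The appendices check the hypotheses and compute the products in the examples.
\end{itemize}

\section{Superconformal indices}\label{ind}

We write $\theta(x;p)=(x,p/x;p)_\infty$ and $\theta(x;p;q)_k=\prod_{j=0}^{k-1}\theta(xq^j;p)$, with the usual convention for $k<0$, and $(x;q)_k=\theta(x;0;q)_k$. The elliptic gamma function is
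$$\Gamma(x;p,q)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/x}{1-p^iq^jx}.$$
We have $\Gamma(qx;p,q)=\theta(x;p)\Gamma(x;p,q)$ and
\begin{equation}\label{qp}
\theta(p^kx;p)=(-x)^{-k}p^{-\binom k2}\theta(x;p).
\end{equation}
The operator $\psi_n$ raises all variables to the $n$th power. The plethystic exponential is $\Exp f=\exp\sum_n\psi_nf/n$, and $\Log$ is its inverse.

Let $G$ be a compact, simple, simply connected Lie group with Weyl group $W$. Long roots are normalized by $|\beta|^2=2$, so that they span the coroot lattice $\Lambda$. Let $\xi$ be the highest root, $\rho$ the Weyl vector and $h=(\rho,\xi)+1$. Then $\sum_{\alpha>0}(\alpha,x)^2=h|x|^2$. For $z$ in the complexified maximal torus and $m\in\Lambda$, define $q^mz$ by $(q^mz)^\lambda=q^{(\lambda,m)}z^\lambda$. The symbol $\oint dz$ denotes the mean over the compact torus.

Put $\Alt f=\sum_{w\in W}\operatorname{sgn}(w)wf$ and $\delta=\Alt z^\rho$. The irreducible character $\chi_\lambda=\Alt z^{\lambda+\rho}/\delta$ has \emph{level} $(\lambda,\xi)$. A \emph{theta function of level $K$} is a holomorphic function with $\Theta(p^mz)=p^{-K|m|^2/2}z^{-Km}\Theta(z)$ for $m\in\Lambda$. Macdonald's identity \cite{M}
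\begin{equation}\label{mac}
\Delta_p(z):=(p;p)_\infty^{\operatorname{rank}G}z^\rho\prod_{\alpha>0}\theta(z^{-\alpha};p)=\Alt\sum_{m\in\Lambda}p^{h|m|^2/2+(\rho,m)}z^{\rho+hm}
\end{equation}
shows that $\Delta_p$ has level $h$.

Let $V=\bigoplus V_i$ be a sum of nontrivial irreducible representations. The letter $\mu$ runs over weights, with multiplicity. If $a=(a_i)$ has one component for each summand, then $a_\mu=a_i$ for $\mu\in V_i$. The Dynkin indices $T=(T_i)$ are defined by $\sum_{\mu\in V_i}(\mu,x)^2=T_i|x|^2$. We write $a^d=\prod a_i^{d_i}$ and $|d|=\sum d_i$.

The \emph{half-index} \cite{OS} is
\begin{equation}\label{half}
I(a;q)=\frac1{|W|}\oint\frac{\delta(1/z)\Delta_q(z)}{\prod_\mu(a_\mu z^\mu;q)_\infty}\,dz,\qquad |a_i|,|q|<1.
\end{equation}
We write $\la\chi\ra$ for the same integral with a factor $\chi(z)$ inserted, divided by $I(a;q)$. By the Molien--Weyl formula, $H(a)=I(a;0)$ is the multigraded Hilbert series of the invariants of $V$.

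Now suppose that $|T|=2h+2$. For a positive integer $r$ and $0<|\sigma|,|\tau|<1$, let
$$q=\sigma\tau,\quad p_1=\sigma^r,\quad p_2=\tau^r,\qquad \gamma(x,y)=\Gamma(x;p_1,q)\Gamma(p_2y;p_2,q).$$
Take $b_i=u_i\sigma^{N_i}$ and $a_i=u_i\tau^{-N_i}$, with $|u_i|<1$ and integer fluxes $N_i$, subject to the balancing conditions $a^T=q$ and $N\cdot T=0$. The \emph{lens index} \cite{BNY} is, in our normalization,
\begin{equation}\label{lens}
Z_r(b,a)=\frac1{|W|}\sum_{m\in\Lambda/r\Lambda}\oint\frac{\Delta_{p_1}(x)\Delta_{p_2}(1/y)}{E^{h+1}}\prod_\mu\gamma(b_\mu x^\mu,a_\mu y^\mu)\,dz,
\end{equation}
where $x=\sigma^mz$, $y=\tau^{-m}z$ and $E=z^m(\sigma/\tau)^{|m|^2/2}$. Periodicity in $m$ is checked in \S\ref{last}. For $r=1$ one has $\gamma(u,u)=\Gamma(u;\sigma,\tau)$.

The \emph{three-dimensional index} is the case $r=\infty$, where $p_1=p_2=0$, $\sigma=\tau=q^{1/2}$ and $\gamma(x,y)=(q/y;q)_\infty/(x;q)_\infty$:
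$$Z_\infty(aq^N,a)=\frac1{|W|}\sum_{m\in\Lambda}\oint\frac{\delta(x)\delta(1/y)}{z^{(h+1)m}}\prod_\mu\frac{(q^{1+(\mu,m)/2}/a_\mu z^\mu;q)_\infty}{(q^{N_\mu+(\mu,m)/2}a_\mu z^\mu;q)_\infty}\,dz.$$

\section{Integral identities from confining dualities}\label{ids}

Let $V_\pm$ consist of the weights with $(\mu,\xi)=\pm1$. We call $V$ \emph{critical} if
\begin{enumerate}
\item[(C1)] $|T|=2h$, and $(\mu,\xi)\in\{0,\pm1\}$ for all $\mu$;
\item[(C2)] $\sum_\mu(\mu,x)^3=0$ for all $x$;
\item[(C3)] $|x|^2+\sum_{\mu\in V_+}(\mu,x)^2\le\sum_{(\alpha,\xi)=1}(\alpha,x)^2$ for all $x\perp\xi$.
\end{enumerate}
For such $V$, put $A=a^T$ and
$$M(a)=\sum_dM_da^d=A+\Log H(a).$$
Theorem \ref{aw} states that $M$ is a polynomial and that
\begin{equation}\label{awi}
I(a;q)=\frac{(A;q)_\infty}{\prod_d(a^d;q)_\infty^{M_d}}.
\end{equation}

The top level identities concern $\tV=V\oplus U$, with $V$ critical and $U$ a real representation of index $2$, as in the following table. Here $F$ is the defining representation.
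\begin{equation}\label{tab}
\begin{array}{l|l|l}
G&V&U\\\hline
SU(n)&n(F\oplus F^*)&F\oplus F^*\\
Sp(n)&(2n+2)F&2F\\
G_2&4F&F\\
Spin(n),\ 7\le n\le12&S\oplus(n-2-k)F&F\\
Spin(7)&5\times\mathbf 8&\mathbf 8
\end{array}
\end{equation}
In the fourth row, $S$ is any sum of spin or half-spin representations of total dimension $8k$, where $3\le k\le\min(6,n-2)$. For $n=8$, each half-spin representation may occur at most three times. Up to outer automorphisms, the last two rows contain sixteen theories.

Give $U$ the parameter $t$ if it is irreducible, and the parameters $tv$, $t/v$ otherwise. Let $t\chi_U$ be its character weighted by these parameters. By Lemma \ref{rec},
$$Y(a,v)=(1-A)\la\chi_U\ra$$
is a polynomial in $a$ and $v^{\pm1}$ that does not depend on $q$. Let $Y_+$ be the sum of its terms with positive coefficients, and put $\tM=M+t^2+tY_+$. This is a polynomial in the parameters of $\tV$, with coefficients $\tM_d$.

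With $a$ now denoting all the parameters of $\tV$, Theorem \ref{main} states that
\begin{equation}\label{top}
Z_r(aq^N,a)=\kappa_N(a)\prod_d\gamma(a^dq^{N\cdot d},a^d)^{\tM_d},\qquad 1\le r\le\infty,
\end{equation}
where
$$\kappa_N(a)=\frac{\prod_\mu\epsilon_{N_\mu}(a_\mu)}{\prod_d\epsilon_{N\cdot d}(a^d)^{\tM_d}},\qquad\epsilon_k(y)=(-y)^{-\binom k2}q^{-\binom k3}.$$
Physically, the monomials in $M$ and $\tM$ are the fugacities of the composite fields. In the examples, $s_\lambda$ is a Schur polynomial.

\medskip\noindent\textbf{Example 1.}
\begin{itemize}
\item \textbf{Theory A}: $SU(2)$ with six doublets.
\item \textbf{Theory B}: fifteen mesons, $\tM=s_{11}(a_1,\dots,a_6)$.
\end{itemize}
The balancing conditions give $\kappa_N=\prod_jq^{-\binom{N_j}2}a_j^{-N_j}$. Thus \eqref{top} is \cite[Theorem 4.1]{GR} for $r=\infty$ and the identity of \cite{K} for finite $r$. The rest of the first two rows of \eqref{tab} was treated in \cite{Sp,KY1}.

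\medskip\noindent\textbf{Example 2.}
\begin{itemize}
\item \textbf{Theory A}: $G_2$ with five fundamentals.
\item \textbf{Theory B}: thirty composites, $\tM=s_2+s_{111}+s_{1111}$ in five variables.
\end{itemize}
The case $r=1$ is the theorem of \cite{IN}. The case $r=\infty$, $N=0$ is displayed in the Introduction.

\medskip\noindent\textbf{Example 3.}
\begin{itemize}
\item \textbf{Theory A}: $Spin(7)$ with six spinors.
\item \textbf{Theory B}: $21$ mesons and $15$ baryons, $\tM=s_2+s_{1111}$ in six variables.
\end{itemize}
For this and the other spinor theories, \eqref{top} seems to be new for every $r$.

\medskip\noindent\textbf{Example 4.}
\begin{itemize}
\item \textbf{Theory A}: $E_6$ with $j$ copies of $\mathbf{27}$ and $4-j$ copies of $\overline{\mathbf{27}}$, where $j=4,3,2$, or $E_7$ with three copies of $\mathbf{56}$.
\item \textbf{Theory B}: a monopole operator together with $31$ composites for $E_6$, or $36$ for $E_7$.
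\end{itemize}
These representations are critical. Let $s_\lambda$ depend on the parameters of the $\mathbf{27}$'s or $\mathbf{56}$'s, and $\bar s_\lambda$ on those of the $\overline{\mathbf{27}}$'s. In Appendix \ref{exps} we prove that
\begin{equation}\label{exc}
\begin{aligned}
M_{E_6}^{(4)}&=s_3+s_{222}+s_{3333},\\
M_{E_6}^{(3)}&=s_3+s_{222}+(s_1+s_{22})\bar s_1+(s_2+s_{221})\bar s_2+(1+s_{333})\bar s_3,\\
M_{E_6}^{(2)}&=s_3+\bar s_3+s_1\bar s_1+s_2\bar s_2+s_{22}\bar s_1+s_1\bar s_{22}+s_{21}\bar s_{21}+s_{22}\bar s_{22}+s_{33}\bar s_{33},\\
M_{E_7}&=s_{11}+s_4+s_{33}+s_{422}+s_{444}+s_{666}.
\end{aligned}
\end{equation}
We have $A=\prod a_i^6$ for $E_6$ and $A=\prod a_i^{12}$ for $E_7$. These are the spectra in Nii's dualities \cite{N}, and \eqref{awi} gives the integrals conjectured in \cite{OS}.

\section{Mathematical proofs of identities}\label{prf}

Throughout, $V$ is critical. We first find a recursion for the moments $\la\chi_\lambda\ra$ and combine it with a divisibility property at roots of unity to get \eqref{awi}. The elliptic integral is then treated as a perturbation of \eqref{awi}, and the sums are added last.

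\subsection{A recursion for the moments}

By (C1), $V_i$ has $T_i$ weights in each of $V_\pm$. The reflection $s_\xi$ exchanges $V_+$ and $V_-$ and preserves $a_\mu$. Polarizing (C2) and using $\sum(\mu,\xi)\mu=2h\xi$ gives
\begin{equation}\label{mom}
\sum_{V_\pm}\mu=\pm h\xi,\qquad\sum_{V_+}(\mu,x)^2=\sum_{V_-}(\mu,x)^2.
\end{equation}
The same holds for $\tV$, with $h+1$ in place of $h$.

\begin{lemma}\label{ineq}
Let $\lambda$ be a dominant weight of level $k$, with $1\le k\le K$. For $m\in\Lambda$ put
$$\omega(m)=(K+h-1)\frac{|m|^2}2-(\lambda+\rho,m)-\sum_{\mu\in V_+}\binom{(\mu,m)}2.$$
Then $\omega(n\xi)=(K-1)n^2-(k-1)n$, and $\omega(m)>0$ for $m\notin\mathbb Z\xi$.
\end{lemma}

\begin{proof}
Write $m=j\xi/2+x$ with $j=(m,\xi)$. By \eqref{mom}, $\omega(m)$ is the sum of $(K-1)j^2/4-(k-1)j/2$ and a function of $x$ that vanishes at $0$. This gives the first claim. It also shows that, by adding a multiple of $\xi$ to $m$, we may assume $j\in\{0,1\}$.

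Let $\sum'$ run over the positive roots orthogonal to $\xi$. Then $2(\rho,m)=(h-1)j+\sum'(\alpha,m)$, and (C3) says that $\sum_{V_+}(\mu,x)^2\le(h-1)|x|^2-\sum'(\alpha,m)^2$. Hence, for any $j$,
\begin{equation}\label{low}
\omega(m)\ge\Big(\frac{K|m|^2}2-(\lambda,m)\Big)+\frac{j(2-j)}4+{\sum}'\binom{(\alpha,m)}2.
\end{equation}
The point $\lambda/K$ lies in the fundamental alcove. So the first term is nonnegative, and it vanishes only if $\lambda-Km\in W\lambda$. This settles $j=1$.

If $j=0$ and $\omega(m)=0$, then $Km=\lambda-w\lambda$ is a nonnegative combination of simple roots, all necessarily orthogonal to $\xi$. Thus $m$ lies in the coroot lattice of the roots orthogonal to $\xi$, and $(\alpha,m)\in\{0,1\}$ for the positive ones. A nonzero minuscule coweight is never in the coroot lattice, so $m=0$.
\end{proof}

We now integrate total $q$-differences, as in Aomoto's method \cite{Ao}, which is also used in \cite{IN}. For a weight $\nu$, let
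$$\Phi_\nu=z^\nu\prod_{V_-}(1-a_\mu z^\mu)-q^{(\nu,\xi)-h}z^{\nu-h\xi}\prod_{V_+}(1-a_\mu z^\mu).$$
A star denotes the involution that inverts $z$, $a$, $v$ and $q$.

\begin{lemma}\label{rec}
Let $\lambda$ have level $k\ge1$. Up to a factor $2$ when $k=1$,
\begin{equation}\label{tri}
\Alt\Phi_{\lambda+\rho}/\delta=(1-Aq^{k-1})\chi_\lambda+\text{characters of lower level},
\end{equation}
with coefficients in $\mathbb Z[a,q]$. Moreover, $(A;q)_k\la\chi_\lambda\ra$ lies in $\mathbb Z[a,q]$ and is independent of $q$ if $k=1$. Finally, $\la\chi^*\ra=\la\chi\ra^*$ for all characters $\chi$.
\end{lemma}

\begin{proof}
The exponents in $\Phi_{\lambda+\rho}$ have the form $\nu=\lambda+\rho\mp\sum_{\mu\in X}\mu$ with $X\subseteq V_\pm$. Since $\max(0,-n)\le\binom n2$ for integers $n$, Lemma \ref{ineq} with $K=k$ and \eqref{mom} give $(\nu,\beta)<k+h-1$ for all long roots $\beta\ne\pm\xi$. As $(\nu,\xi)=k+h-1-|X|$, this also holds for $\beta=\pm\xi$, unless $X=\emptyset$, or $k=1$ and $X=V_\pm$. Apart from these cases, $\Alt z^\nu/\delta$ is therefore zero or, up to sign, a character of level less than $k$.

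The terms with $X=\emptyset$ give $(1-Aq^{k-1})\chi_\lambda$. If $k=1$, then $s_\xi$ exchanges the two products in $\Phi_{\lambda+\rho}$. They contribute equally, and the first has leading term $(1-A)\chi_\lambda$. This proves \eqref{tri}.

The function $\Phi_\nu\Delta_q/\prod(a_\mu z^\mu;q)_\infty$ has the form $g(z)-g(q^\xi z)$, so $\la\Alt\Phi_\nu/\delta\ra=0$. By \eqref{tri}, these relations determine all moments, with the stated denominators. They are preserved by the star, since $\Phi_\nu^*=\Phi_{h\xi-\nu}/A$.
\end{proof}

\subsection{Roots of unity}

The next lemma is an analogue of the admissibility theorem of Kontsevich and Soibelman \cite{KS}. The idea of deriving such results from difference equations at roots of unity comes from \cite{GSWZ}; see also \cite{KoS}.

\begin{lemma}\label{adm}
Let $f$ be a power series in variables $a$ without constant term, whose coefficients are $W$-invariant integer Laurent polynomials in $z$, $q$ and $v$. Put
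$$F=\Exp\frac f{1-q},\qquad J=\frac1{|W|}\oint\delta(1/z)\Delta_q(z)F\,dz.$$
Then $(1-q)\Log J$ has coefficients in $\mathbb Z[q^{\pm1},v^{\pm1}]$.
\end{lemma}

\begin{proof}
Let $\ell(g)=\oint g\Delta_qF\,dz\big/\oint\delta\Delta_qF\,dz$, and in this proof write $\la\chi\ra=\ell(\delta\chi)$. For $w\in W$ and $m\in\Lambda$,
\begin{equation}\label{sd}
\ell(wg)=\operatorname{sgn}(w)\ell(g),\qquad\ell(g)=\ell\big(r_m(z)g(q^mz)\big),
\end{equation}
where $r_m=q^{-h|m|^2/2}z^{-hm}F(q^mz)/F(z)$. The last quotient is a product of factors $(cz^\mu;q)_{(\mu,m)}^{\pm1}$ with $c$ a monomial. Under $W\ltimes h\Lambda$, every weight is conjugate to $\rho$ or fixed by a reflection. Hence \eqref{sd} determines each $\ell(z^\lambda)$ from $\ell(z^\rho)=1/|W|$, order by order in $a$, with coefficients in $\mathbb Q[q^{\pm1},v^{\pm1}]$.

We may therefore specialize $q$ to a primitive $n$th root of unity $\zeta$. We claim that, for $W$-invariant $\chi$,
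\begin{equation}\label{frob}
\la\psi_n\chi\ra_{q=\zeta}=\psi_n\big(\la\chi\ra_{q=1}\big).
\end{equation}
At $q=\zeta$ we have $r_{nm}=\psi_n(r_m|_{q=1})$, and $\ell$ vanishes on the ideal generated by the $r_{nm}-1$. Let $m$ run through a basis of $\Lambda$. At $a=0$ the equations $r_{nm}=1$ read $z^{nhm}=1$ and have finitely many solutions $x_0$, all simple. By Hensel's lemma, each lifts to a unique power series solution $x$, and $\ell(g)=\sum_xc_xg(x)$ for certain series $c_x$.

Suppose that $x_0^\alpha=\zeta^{-j}$ for some root $\alpha$, and take $m=j\alpha^\vee$. The map $z\mapsto s_\alpha(\zeta^mz)$ permutes the solutions and fixes $x_0$, so it fixes $x$. Then \eqref{sd} gives $-c_x=r_m(x)c_x$. Since $x_0^m=\zeta^{-|m|^2/2}$, the series $r_m(x)$ has constant term $1$. Hence $c_x=0$.

Thus only solutions with $x_0^n$ regular contribute. We can write $x_0^n=\exp(2\pi\mathrm i\lambda/h)$ with $\lambda$ a weight, and regularity forces $\lambda\in W\rho+h\Lambda$. Let $y$ be the solution for $n=1$ that lifts $\exp(2\pi\mathrm i\rho/h)$. By uniqueness of lifts, $x^n\in W\psi_n(y)$. Since $\ell(\delta)=1$, both sides of \eqref{frob} equal $\psi_n(\chi(y)|_{q=1})$.

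Now let $\partial=\sum a_i\,\partial/\partial a_i$, and let $\operatorname{m\ddot ob}$ be the M\"obius function. From $\partial\log J=\sum_n\la\psi_n\partial f\ra/(1-q^n)$ we get
$$\partial\Log J=\sum_{j\ge1}\frac1{1-q^j}\sum_{k\mid j}\operatorname{m\ddot ob}(k)\,\psi_k\la\psi_{j/k}\partial f\ra.$$
Let $q$ be a root of unity of order $n>1$, with $n\mid j$. By \eqref{frob}, $\psi_k\la\psi_{j/k}\partial f\ra$ takes the value $\psi_l(\la\psi_{j/l}\partial f\ra_{q=1})$, where $l=\operatorname{lcm}(k,n)$. Fix a prime factor of $n$ and pair the squarefree $k$ that differ by this factor. The inner sum then cancels. So the coefficients of $(1-q)\Log J$ are Laurent polynomials. They are integral because $J$ has an integral expansion in $q$.
\end{proof}

\subsection{The Askey--Wilson level}

We use two published results. By Boyd's theorem \cite{B}, an integer polynomial of Mahler measure $1$ is, up to a signed monomial, a product of cyclotomic polynomials evaluated at Laurent monomials. By Knop's theorem \cite{Kn}, for a connected semisimple group the rational function $H(y,\dots,y)$ has degree at least $-\dim V$.

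We say that the irreducible factors of $1-a^dq^k$ have \emph{slope} $k/|d|$.

\begin{theorem}\label{aw}
If $V$ is critical, then $M$ is a polynomial and \eqref{awi} holds. Moreover, $\prod_d(1-a^d)^{M_d}$ is a polynomial of total degree $\dim V+2h$.
\end{theorem}

\begin{proof}
Let $J(a)=I(a;q)/(A;q)_\infty$. The product $\prod_\mu(1-a_\mu z^\mu)$ contains only characters of level at most $2h$. By Lemma \ref{rec},
\begin{equation}\label{C}
C(a):=\frac{J(qa)}{J(a)}=(A;q)_{2h}\Big\la\prod_\mu(1-a_\mu z^\mu)\Big\ra\in\mathbb Z[a,q].
\end{equation}
In the polydisc $|a_i|,|q|<1$, the function $J$ is holomorphic and $J(a)\prod_{k\ge0}C(q^ka)=1$. So $C$ has no zeros there. As $C(0)=1$, its Mahler measure is $1$. By Boyd's theorem, $\Log C$ is a polynomial.

By Lemma \ref{adm}, $\Log J=\sum_dP_d(q)a^d/(1-q)$, where $P_d\in\mathbb Z[q]$ since $J$ is regular at $q=0$. Then $\Log C=-\sum P_d(q)a^d(1-q^{|d|})/(1-q)$, so almost all $P_d$ vanish. With $n_d=P_d(1)$, we can therefore write
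$$J(a)=Q(a)\prod_d(a^d;q)_\infty^{-n_d},$$
where $Q$ is a finite product of factors $(1-a^dq^k)^{\pm1}$ with $k\ge0$ and $d\ne0$. We must show that $Q=1$.

For every $n$, the expression
\begin{equation}\label{CQ}
C(a)C(qa)\dotsm C(q^{n-1}a)=\frac{Q(q^na)}{Q(a)}\prod_d(a^d;q)_{n|d|}^{n_d}
\end{equation}
is a polynomial. For large $n$, the factors of $Q(q^na)$ have slope at least $n$ and all other factors on the right have smaller slope. Hence $Q$ is a polynomial.

Now put all $a_i=y$. If $g^*=\pm y^{-i}q^{-j}g$, call $i-2j$ the weight of $g$. The weight of $(y^k;q)_k$ is $k$, and that of $Q(qa)/Q(a)$ is $-2\deg_yQ$. By Lemma \ref{rec}, the moment in \eqref{C} has weight $\dim V$. Comparing \eqref{C} with the case $n=1$ of \eqref{CQ} gives
$$\dim V+2h=\sum_dn_d|d|-2\deg_yQ.$$
On the other hand, $H=(1-A)J|_{q=0}$, so
$$-\deg H\ge\sum_dn_d|d|-2h-\deg_yQ=\dim V+\deg_yQ.$$
Knop's theorem forces $Q=1$. Setting $q=0$ now gives $n_d=M_d$ and $\prod(1-a^d)^{M_d}=C|_{q=0}$.
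\end{proof}

For $SU(2)$, the following consequence is \cite[Proposition 4.2]{GR}, and we separate the sum from the integral as is done there. It covers $E_7$, and $E_6$ with $j=2$.

\begin{corollary}\label{cor}
Let $V$ be critical and self-dual, let $|b_i|<1$ and let all $|a_i|$ be sufficiently large. With $x=q^{m/2}z$ on the compact torus and $y=q^{-m/2}z$,
$$\frac1{|W|}\sum_{m\in\Lambda}\oint\frac{\delta(x)\delta(1/y)}{z^{hm}}\prod_\mu\frac{(q/a_\mu y^\mu;q)_\infty}{(b_\mu x^\mu;q)_\infty}\,dx=\frac{(b^T;q)_\infty}{(q/a^T;q)_\infty}\prod_d\frac{(q/a^d;q)_\infty^{M_d}}{(b^d;q)_\infty^{M_d}}.$$
\end{corollary}

\begin{proof}
It suffices to prove the bilateral summation
\begin{equation}\label{bil}
\sum_{m\in\Lambda}q^{h|m|^2/2}z^{hm}\delta(q^mz)f(q^mz)=\Delta_q(z)\frac{\prod_d(q/a^d;q)_\infty^{M_d}}{(q/A;q)_\infty}
\end{equation}
for $f=\prod_\mu(qz^\mu/a_\mu;q)_\infty$, and then to put $z=1/x$ and apply \eqref{awi}.

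By \eqref{mac}, $|W|^{-1}\oint\delta(1/z)\Delta_q\chi_\lambda\,dz$ is zero or a signed power $\pm q^c$. If $f$ is replaced by $\chi_\lambda$, the sum in \eqref{bil} is correspondingly zero or $\pm q^{-c}\Delta_q$. Also, $q\mapsto1/q$ turns the Taylor coefficients of $1/(u;q)_\infty$ into those of $(qu;q)_\infty$. Thus \eqref{bil} follows coefficientwise from \eqref{awi} under $(a,q)\mapsto(1/a,1/q)$.

For self-dual $V$ we have $\sum_{(\mu,m)<0}(\mu,m)^2=h|m|^2$. The Gaussian growth of $f(q^mz)$ then cancels $q^{h|m|^2/2}$, and the series converges geometrically for large $|a_i|$.
\end{proof}

\subsection{The elliptic integral}

Let $\tV$ be as in \eqref{tab}, with parameters $b=(a,t)$ or $(a,tv,t/v)$. In this subsection the balancing condition is $b^T=At^2=pq$. Put
$$\varphi(z)=\frac{\Delta_p(q^\xi z)}{q^hz^{h\xi}\Delta_p(z)}\,\frac{\prod_{\tV_+}\theta(b_\mu z^\mu;p)}{\prod_{\tV_-}\theta(b_\mu z^\mu/q;p)}.$$
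By \eqref{qp} and \eqref{mom}, $\varphi(p^mz)=(pq/b^T)^{(m,\xi)}\varphi(z)=\varphi(z)$. The next lemma is algebraic and does not require $|q|<1$.

\begin{lemma}\label{ell}
Let $N$ and $L$ be integer vectors with $N\cdot T=0$, $L\ge0$, $L+N\ge0$ and $K=L\cdot T\ge2$. Put $\hat b=bq^{-L}$ and $D=\Delta_p\prod_\mu\theta(\hat b_\mu z^\mu;p;q)_{L_\mu}$. There is a meromorphic function $c_N(b,p)$ such that, for generic $(b,p)$,
\begin{equation}\label{exact}
\prod_\mu\theta(b_\mu z^\mu;p;q)_{N_\mu}=c_N+\sum_{w\in W}w\big(g(z)-\varphi(z)g(q^\xi z)\big),
\end{equation}
where $gD$ is a theta function of level $K+h$ divisible by $\Pi=\prod_{\tV_-}\theta(\hat b_\mu z^\mu;p)$.

If $L$ vanishes on $V$ and we substitute $p=At^2/q$, then the Taylor coefficients of $c_N$ in $t$ are Laurent polynomials in $a,v,q$ divided by powers of $(A;q)_K$.
\end{lemma}

\begin{proof}
After multiplication by $D$, \eqref{exact} is an identity between antisymmetric theta functions of level $K+h$. Such a function is determined by its coefficients of $z^{\lambda+\rho}$, for $\lambda$ dominant of level $k\le K$. For each such $\lambda\ne0$, define $g_\lambda$ by
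$$g_\lambda D=\sum_{m\in\Lambda}p^{(K+h)|m|^2/2}z^{-(K+h)m}(p^{-m}z)^{\lambda+\rho}\,\Pi(p^{-m}z).$$
By \eqref{qp}, each term is $\Pi$ times a monomial. Fix $a,v,q$, so that $t$ has the order of $p^{1/2}$. Then the exponent of $p$ in this monomial is
$$\omega(m)+\frac12\Big(|m|^2-\sum_{U_-}(\mu,m)^2\Big).$$
The bracket is nonnegative, since $U$ is self-dual of index $2$, and it vanishes on $\mathbb Z\xi$. By \eqref{low}, $\omega$ grows quadratically, so the series converges.

By Lemma \ref{ineq}, only $m=0$ survives at $t=0$, together with $m=\xi$ if $k=K$. The corresponding monomials are $z^{\lambda+\rho}$ and $q^{K-1}z^\nu$, where $\nu=\lambda+\rho-(K-1)\xi$. One checks that $q^{K-1}\Phi_\nu=-s_\xi\Phi_{\lambda+\rho}$ in this case. Hence, at $t=0$,
$$\Psi_\lambda:=\Alt\Big(D(z)\big(g_\lambda(z)-\varphi(z)g_\lambda(q^\xi z)\big)\Big)$$
equals $\Alt\Phi_{\lambda+\rho}$ or twice this, with $\hat a$ in place of $a$.

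At $t=0$, the function $D$ tends to $\delta$ as $a\to0$. So \eqref{tri} shows that $D$ and the $\Psi_\lambda$ generically form a basis of the antisymmetric theta functions of level $K+h$. Expanding in this basis gives \eqref{exact}. If $L$ vanishes on $V$, then $D=\delta$ at $t=0$. The coefficient matrix at $t=0$ is then triangular, with diagonal entries $1$ and constant multiples of $1-Aq^{k-1}$, where $k\le K$. This gives the last statement.
\end{proof}

\begin{theorem}\label{ebeta}
If $|p|,|q|,|b_i|<1$ and $b^T=pq$, then
$$\frac1{|W|}\oint\Delta_p(z)\Delta_q(1/z)\prod_{\mu\in\tV}\Gamma(b_\mu z^\mu;p,q)\,dz=\prod_d\Gamma(b^d;p,q)^{\tM_d}.$$
\end{theorem}

\begin{proof}
Call the left side $\mathcal I(b)$. Under $z\mapsto q^\xi z$ its integrand is multiplied by $\varphi$. If all $|\hat b_i|<1$, then $g$ times the integrand has no poles between the torus and its shift. So \eqref{exact} gives
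\begin{equation}\label{shift}
\mathcal I(bq^N)=c_N\,\mathcal I(b).
\end{equation}

Substitute $p=At^2/q$ and expand $S(a,t)=\mathcal I(b)/I(a;q)=\sum_nS_nt^n$. With $\chi_V=\sum a_\mu z^\mu$, we have $S=\la\Exp(f/(1-q))\ra$, where
$$f=\frac{t(1-A)\chi_U+p(\chi_V-\chi_{\rm ad})-pq(\chi_V^*-\chi_{\rm ad})}{1-p}.$$
By Lemma \ref{rec}, $S_n$ is a polynomial in $a$ over $\mathbb Q(q,v)$, divided by factors $1-Aq^k$ with $k\ge0$.

We show that these denominators cancel. Use \eqref{shift} with $(N_i,L_i)=(1,0)$ on $V$ and $(-h,h)$ on $U$. By Lemma \ref{ell} and \eqref{awi}, the Taylor coefficients of $S(qa,q^{-h}t)/S(a,t)$ have no poles of slope $1$ or more. Suppose that $S_n$ is the first coefficient with a pole, and let $1-Aq^k$ contribute a pole with $k$ maximal. Then the coefficient of $t^n$ in the quotient has a pole on $Aq^{k+2h}=1$. Its slope is at least $1$, a contradiction.

Lemma \ref{adm}, applied to $\chi_V+f$, now shows that $X=(1-q)\Log S$ is a power series in $t$ whose coefficients are Laurent polynomials in $a,v,q$. Substitute $t=(pq/A)^{1/2}$ and regard $X$ as a series in $p^{1/2}$, which we let the star fix. No negative powers of $q$ occur, since $f$ and the moments are regular at $q=0$. Moreover $f^*=-f/q$, so $S^*=S$ by Lemma \ref{rec}, and $X^*=-X/q$. It follows that
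$$X=X_0+q^{1/2}X_1-qX_0^*,$$
with $X_0$ and $X_1$ independent of $q$.

It remains to compute $X$ modulo $q$. For fixed $p$, expanding the integrand gives
$$\mathcal I(b)=I(a;p)\Big(1+\frac{tY}{1-p}\Big)+O(q).$$
By \eqref{awi}, $X_0=p(M-A)/(1-p)$ and $q^{1/2}X_1=tY/(1-p)$. Therefore
\begin{equation}\label{xi}
(1-p)(1-q)\Log\mathcal I=M-A-pq(M-A)^*+tY.
\end{equation}
The relation $X^*=-X/q$ also gives $Y^*=-Y/A$, so $Y=Y_+-AY_+^*$. As $A=pq/t^2$, the right side of \eqref{xi} equals $\sum\tM_d(b^d-pq/b^d)$.
\end{proof}

By \eqref{shift} and analytic continuation, we conclude that
\begin{equation}\label{cN}
c_N=\prod_d\theta(b^d;p;q)_{N\cdot d}^{\tM_d},
\end{equation}
with no restriction on $|q|$.

\subsection{The sum/integral}\label{last}

We return to the notation of \eqref{lens}. Define $R_i$ by $|u_i|=|q|^{R_i/2}$, and put
$$\varepsilon(m)=\sum_{\mu\in\tV}(1-R_\mu)|(\mu,m)|-\sum_\alpha|(\alpha,m)|,$$
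where $\alpha$ runs over all roots. For $r=\infty$ we impose the convergence condition
\begin{equation}\label{conv}
0<R_i\le1,\qquad\varepsilon(m)>0\ \text{ for all real }m\ne0.
\end{equation}
By Appendix \ref{hyp}, it holds when the $R_i$ are small on $V$ and slightly less than $1$ on $U$.

\begin{theorem}\label{main}
For each entry of \eqref{tab} and all balanced $a$ and $N$ with $|u_i|<1$, the identity \eqref{top} holds for every finite $r$. Under \eqref{conv} it also holds for $r=\infty$.
\end{theorem}

\begin{proof}
Let $r$ be finite until Step 6.

\emph{Step 1. Formal properties.} If $x=q^ky$, then
\begin{equation}\label{gp}
\gamma(p_1x,y/p_2)=(-y)^{-k}q^{-\binom k2}\gamma(x,y).
\end{equation}
In particular, $\gamma(u\sigma^k,u\tau^{-k})$ is holomorphic for $0<|u|<1$ and all $k$, as this is clear for $0\le k<r$.

Replace $m$ by $m+r\xi$ in \eqref{lens}, and let $j=(m,\xi)$. Then $E$ is multiplied by $E'=y^{r\xi}p_2^{-j-2r}q^{r(j+r)}$, and the product of the two $\Delta$'s by $q^{-h(j+r)}$. Pairing $\mu\in\tV_+$ with $\mu-\xi$ and using \eqref{gp}, \eqref{mom} and the balancing conditions, we find that the product of the $\gamma$'s is multiplied by $(E')^{h+1}q^{h(j+r)}$. So the integrand is unchanged. By $W$-invariance it is $r\Lambda$-periodic.

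By \eqref{gp}, the substitution $(b_i,a_i)\mapsto(p_1b_i,a_i/p_2)$ multiplies the integrand by $E^{-T_i}$ and by a monomial in the parameters, which is $1$ if $N_i=0$. This has two consequences. First, $Z_r(ap_1^N,ap_2^{-N})/Z_r(a,a)$ is a monomial when $N\cdot T=0$. Second, making the substitution for all $i$ and replacing $m$ by $-m$ shows that $Z_r(a,a)$ is symmetric in $\sigma$ and $\tau$.

As usual (compare \cite[\S10]{Ra}), $Z_r$ continues meromorphically to all balanced $(u,\sigma,\tau)$. Indeed, locally only finitely many denominators $1-cz^\mu$ matter. With the $c$'s as independent variables, partial fractions reduce to linearly independent $\mu$'s, and then the torus can be moved away from the poles. Put
$$F(b,a)=Z_r(b,a)\Big/\prod_d\gamma(b^d,a^d)^{\tM_d}.$$

\emph{Step 2. Dependence on the flux.} We use difference equations in $x$ with $y$ fixed; compare the decoupling phenomenon in \cite{Ro}. The substitution $(m,z)\mapsto(m+\xi,\tau^\xi z)$ sends $(x,y)$ to $(q^\xi x,y)$. It multiplies the integrand of $Z_r(a,a)$ by
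$$\frac{\Delta_{p_1}(q^\xi x)}{q^{h+1}x^{(h+1)\xi}\Delta_{p_1}(x)}\,\frac{\prod_{\tV_+}\theta(a_\mu x^\mu;p_1)}{\prod_{\tV_-}\theta(a_\mu x^\mu/q;p_1)}.$$
Let $\tilde q=q/p_1$, so that $a^T=p_1\tilde q$. By quasi-periodicity, this factor is exactly $\varphi(x)$ with $(b,p,q)$ replaced by $(a,p_1,\tilde q)$.

Insert the corresponding identity \eqref{exact} into $Z_r(a,a)$. Assume that all $|a_i\tau^{-L_i}|<1$, which is possible for small $\sigma$. Then no poles are crossed in the substitution, and the terms with $g$ cancel. On the other hand, $Z_r(aq^N,a)$ arises by inserting $\prod_\mu\theta(a_\mu x^\mu;p_1;q)_{N_\mu}$, and
$$\theta(y;p_1;q)_k=\epsilon_k(y)\,\tilde q^{-\binom{k+1}3}\,\theta(y;p_1;\tilde q)_k.$$
Using \eqref{cN} and $\sum_{V_i}\mu=0$, we obtain
\begin{equation}\label{flux}
F(aq^N,a)=\kappa_N(a)\,(p_1/q)^{e(N)}F(a,a).
\end{equation}
Here $e(N)$ is an integer that is odd as a function of $N$ and independent of $r$. By continuation, \eqref{flux} holds for all parameters.

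\emph{Step 3. An estimate.} Let $\sigma=\tau$ and assume \eqref{conv}. Choose the representatives $m$ so that $|(\alpha,m)|\le r$ for all roots. The product in \eqref{mac} gives $|\Delta_{p_1}(x)\Delta_{p_2}(1/y)|\le C|q|^{-\sum_\alpha|(\alpha,m)|/4}$. For $|u|=|q|^{R/2}$, the function $\gamma(uq^{k/2},uq^{-k/2})$ is bounded when $0\le k<r$. By \eqref{gp}, it is then at most $C|q|^{(1-R)(|k|-k)/4}$ for all $k$. Since $|E|=1$, the integrand in \eqref{lens} is at most
\begin{equation}\label{est}
C|q|^{\varepsilon(m)/4}.
\end{equation}
The constant is independent of $m$ and $r$. For $N=0$ it stays bounded as $q\to0$ with the $R_i$ fixed.

\emph{Step 4. The ratio $F(a,a)$ is locally constant in $a$.} Apply \eqref{flux} with $rN$ in place of $N$, and note that $(aq^{rN},a)=(a'p_1^N,a'p_2^{-N})$ for $a'=ap_2^N$. By Step 1, $F(a,a)$ changes by a monomial under $a\mapsto ap_2^N$, and by symmetry also under $a\mapsto ap_1^N$.

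For generic $\sigma,\tau$, these shifts have dense orbits in each component of the variety $a^T=q$. So $F(a,a)$ has no poles there, and no zeros unless it vanishes identically. The monomial multipliers then have winding number zero and are constant. Laurent expansion shows that $F(a,a)$ is a constant times a monomial, whose exponent is independent of $\sigma,\tau$ by continuity.

Let $\sigma=\tau\to0$, with the $R_i$ small on $V$ and equal on $U$. By \eqref{est}, $Z_r(a,a)\to1$. Each $\gamma(a^d,a^d)$ in the product also tends to $1$. These limits are uniform in the phases of $a$, so the monomial is trivial.

\emph{Step 5. The constant is $1$.} We use induction on $\dim G$, taking a residue that corresponds physically to Higgsing \cite{GRR}. Let $U'=U$, except for $Spin(7)$, where $U'$ is a spinor summand of $\tV$. Then $G$ acts transitively on the real unit sphere of $U'$. The stabilizer $G'$ is $SU(n-1)$, $Sp(n-1)$, $SU(3)$, $Spin(n-1)$ or $G_2$. Either $G'$ is trivial, or it has dual Coxeter number $h-1$ and the rest of $\tV$ restricts to an entry of \eqref{tab} plus trivial summands. Give all of $U'$ the parameter $t$. We claim that
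\begin{equation}\label{higgs}
\lim_{t\to1^-}\frac{Z_r(a,a)}{\gamma(t^2,t^2)}=Z_r',
\end{equation}
where $Z_r'$ is the index for $G'$, with a factor $\gamma(a_i,a_i)$ for each trivial summand.

By Weyl's integration formula, $Z_r(a,a)$ is a sum over the conjugacy classes of the elements $g=\exp(2\pi\mathrm im/r)$ of integrals over the centralizers $G_g$. Let $U_g$ be the subspace of $U'$ fixed by $g$. The integrand is $1/\det(1-tz|U_g)$ times a class function that remains continuous at $t=1$.

The positive function $(1-t^2)/\det(1-tz|U_g)$ generates the characters of $G_g$ on spherical harmonics. By Frobenius reciprocity, it converges on class functions to the sum of the Haar measures of the stabilizers, one for each $G_g$-orbit on the unit sphere of $U_g$. These orbits correspond to the $G'$-classes contained in the class of $g$, and the stabilizers are the centralizers in $G'$.

It remains to compare the integrands for $m$ and $z$ belonging to $G'$. As a $G'$-module, $U'\cong\mathfrak g/\mathfrak g'\oplus\mathbb C$. For $x=q^ky$ we have
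$$\gamma(x,y)\gamma(1/x,1/y)\cdot q^{-k/2}\theta(x;p_1)\theta(1/y;p_2)=(-y)^kq^{k^2/2}.$$
Thus each pair of opposite weights of $U'$ cancels the factors of the $\Delta$'s from a pair of weights of $\mathfrak g/\mathfrak g'$. The right sides multiply to $E$, which lowers $h+1$ to $h$ in \eqref{lens}. The zero weights, together with $\gamma(t^2,t^2)$, cancel because $(1-u)\gamma(u,u)\to1/\big((p_1;p_1)_\infty(p_2;p_2)_\infty\big)$ as $u\to1$. This proves \eqref{higgs}.

Finally,
$$\gamma(u,u)=\Exp\frac{(u-q/u)(1-q^r)}{(1-q)(1-p_1)(1-p_2)}.$$
So the analogue of \eqref{higgs} for the products amounts to a relation between the Laurent polynomials $\sum\tM_d(a^d-q/a^d)$ for $G$ and $G'$, which does not involve $r$. It holds for $r=1$ by Theorem \ref{ebeta}. The locus $t=1$ meets every component of $a^T=q$, so induction gives $F(a,a)=1$.

\emph{Step 6. The limit.} Let $\sigma=\tau$ and $r\to\infty$. By \eqref{est} and dominated convergence, $Z_r\to Z_\infty$. Hence \eqref{flux} stays bounded for generic $a$, which forces $e(N)\ge0$. As $e$ is odd, it vanishes. This proves \eqref{top} for all finite $r$ and, in the limit, for $r=\infty$.
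\end{proof}

\section{Conclusions}

We have extended the top level identity of \cite{GR} to $G_2$ and to sixteen theories with spinors, and proved the Askey--Wilson integrals for $E_6$ and $E_7$. In each case the product is determined by classical invariant theory, through the values of $H$ and $\la\chi_U\ra$ at $q=0$.

Some questions remain. Among the spinor theories, we have written out $\tM$ only for Example 3. For the others it can be computed in finitely many steps from Lemma \ref{rec} and \eqref{C}, but we have not compared the results with the tables of \cite{CSS,SV}. Condition (C3) excludes several theories in those tables, for instance $Spin(13)$ and $Spin(14)$. For the two $E_6$ theories that are not self-dual, we have proved \eqref{bil} only as a formal power series in $1/a$.

\appendix

\section{Verification of the hypotheses}\label{hyp}

Condition (C1) follows from the branching to the $SU(2)$ generated by $\xi$. The index of $F$ is $1$ for $SU(n)$ and $Sp(n)$, and $2$ for $Spin(n)$ and $G_2$. The representations $S$, $\mathbf{27}$ and $\mathbf{56}$ have indices $2k$, $6$ and $12$. Condition (C2) holds because $V$ is self-dual or $G$ has no cubic Casimir.

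Let $P$ and $P'$ be the sums on the left and right of (C3). Then $P'-P=2|x|^2$ for $SU(n)$ and $P'-P=|x|^2$ for $Sp(n)$. For $G_2$, $E_6$ and $E_7$, the roots orthogonal to $\xi$ have types $A_1$, $A_5$ and $D_6$, and $(P,P')/|x|^2$ equals $(\frac43,\frac{10}3)$, $(4,6)$ and $(6,8)$. For $Spin(n)$, write $x=(y,-y,x')$. Then
$$P=2(n-2-k)y^2+\tfrac k2|x'|^2,\qquad P'=2(n-4)y^2+4|x'|^2,$$
so (C3) holds for $3\le k\le6$. If $n=8$ and the half-spin multiplicities are $k_\pm\le3$, the last term of $P$ is replaced by $\sum_\pm k_\pm(x_3\pm x_4)^2/2\le3|x'|^2$.

For \eqref{conv} we need $\sum_{\mu\in V}|(\mu,m)|>\sum_\alpha|(\alpha,m)|$ when $m\ne0$. In the first three rows of \eqref{tab} this follows from the triangle inequality. For $Spin(n)$ and dominant $m$, it says that
$$\sum_{\mu\in S}|(\mu,m)|>2\sum_i(k+2-2i)|m_i|.$$
The left side is at least $\sum_S2\mu_1(\mu,m)=4km_1$. The right side is at most $8m_1$, $12m_1$, $18m_1$, $24m_1$ for $k=3,4,5,6$. Equality would require $k=6$ and $m_1=m_2=m_3$. But then $(\mu,m)$ has negative mean over the weights beginning with $(\frac12,-\frac12,-\frac12)$, so the first bound is strict.

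\section{Details of the examples}\label{exps}

We use the degrees of the free rings of invariants listed by Schwarz \cite{Sch}.

\subsection*{Examples 1--3}
In Example 1, $M=s_{11}$, and \eqref{tri} gives $Y=(v+1/v)(s_1-s_{111})$. For $G_2$, Gustafson's integral \cite{Gu} gives $M=s_2+s_{111}+s_{1111}$.

Four spinors of $Spin(7)$ have ten quadratic generators and one quartic generator. So for five spinors, the terms of $M$ that miss some variable are $s_2+s_{1111}$. Their degrees add up to $50=\dim V+2h$. By the last statement of Theorem \ref{aw}, there are no other terms.

For $G_2$ and $Spin(7)$, substitute $pq=\prod b_i^2$ in \eqref{xi}. The result is a symmetric polynomial of degree at most $2$ in each variable, which changes sign under $b^d\mapsto pq/b^d$. Such a polynomial is determined by its value $M-A$ at $t=0$. This gives the stated $\tM$.

\subsection*{Example 4}
For $F_4$ with three copies of $\mathbf{26}$, Ito's integral \cite{I}, with the misprint corrected as in \cite[(5.9)]{OS}, gives
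$$M_{F_4}=s_2+s_3+s_{22}+s_{221}+s_{222}+s_{333}.$$
The generic orbits in $\mathbf{27}$ and $\mathbf{56}$ are the level sets $E_6/F_4$ and $E_7/E_6$ of the basic invariant. The rank of a module of covariants is therefore the dimension of the space fixed by the stabilizer. Letting one $a_i\to1$ in $H$, and using $\mathbf{27}=\mathbf{26}+\mathbf1$ and $\mathbf{56}=\mathbf{27}+\overline{\mathbf{27}}+2\times\mathbf1$, we get
\begin{equation}\label{res}
M_{E_6}^{(j)}\big|_{a_i=1}=1+s_1+M_{F_4},\qquad M_{E_7}\big|_{a_i=1}=1+2s_1+M_{E_6}^{(2)}\big|_{\bar s=s},
\end{equation}
in the remaining variables. By the branching rule for Schur polynomials, the expressions \eqref{exc} satisfy \eqref{res}. Let $B$ be the difference between the true $M$ and the claimed one. It vanishes when some $a_i=1$, and it is invariant under the center of $G$.

By Theorem \ref{aw}, $\prod(1-a^d)^{M_d}$ is a polynomial, so its cyclotomic factors cannot cancel at $a_i=1$. Suppose that $M_d\ne0$, and let $d'$ be $d$ with its $i$th entry removed. Then some positive multiple of $d'$ is an exponent in \eqref{res}. These sets of exponents are closed under taking divisors, so $d'$ itself is one.

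For $E_6$ this gives $d_i\le3$ for all $i$. By central invariance, $B$ is divisible by $\prod(1-a_i^3)$. Since $B(0)=0$, we get $B=0$.

For $E_7$, every pair of entries of $d$ is, up to order, one of
$$00,\ 10,\ 20,\ 30,\ 40,\ 11,\ 21,\ 31,\ 22,\ 32,\ 42,\ 33,\ 44,\ 66.$$
An entry $6$ occurs only in $(6,6,6)$, whose coefficient is fixed by \eqref{res}. An entry $4$ never occurs together with an odd entry. As $B$ is even, symmetric and divisible by $\prod(1-a_i^2)$, it has the form
$$B=\prod_i(1-a_i^2)\Big(c\sum_{i<j}a_ia_j+c_0+c_1\sum_ia_i^2+c_2\sum_{i<j}a_i^2a_j^2+c_3a_1^2a_2^2a_3^2\Big).$$
The invariants of two copies of $\mathbf{56}$ are free, with generators $s_{11}+s_4+s_{33}$. Hence $B$ vanishes at $a_3=0$, and only $c_3$ can be nonzero.

The coefficient of $a_1^2a_2^2a_3^2$ in $H$ is then $5+c_3$. It counts the invariants in $(S^2\mathbf{56})^{\otimes3}$, where $S^2\mathbf{56}=\mathbf{133}\oplus\mathbf{1463}$. By the standard tensor product decompositions, a triple product with $0,1,2,3$ factors $\mathbf{1463}$ and the other factors $\mathbf{133}$ has $1,0,1,1$ invariants. The total is $1+0+3+1=5$, so $c_3=0$.

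\end{document}
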